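\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\td}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\lb}{\underline{\ell}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Rigidity of extremal horizons in higher-derivative gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that near-horizon geometries with compact cross-sections have enhanced symmetry, to all orders in the derivative expansion, in every effective field theory of gravity coupled to scalars and Yang--Mills fields. The spacetime is fibred over a surface of constant curvature, and the cross-section of a rotating horizon admits a Killing vector. The dimension is arbitrary and no rotational symmetry is assumed. For theories with second order equations, such as those of Lovelock and Horndeski, the conclusion holds exactly under a pointwise condition which is satisfied at weak coupling. An example in Einstein--Gauss--Bonnet theory shows that this condition cannot be dropped.
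\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n$, and let $P\to M$ be a principal bundle with a compact (possibly trivial) structure group $G$. A \emph{near-horizon geometry} is a triple $\Phi=(\bg,\phi,\cA)$ consisting of a Lorentzian metric, a multiplet of scalars and a gauge field on $\R^2\times M$, of the form
\begin{equation}\label{NHG}
\bg=2\,\td v\,\td r+2rX^\flat\td v+r^2F\,\td v^2+g,\qquad \phi=\phi(x),\qquad \cA=\alpha+rq\,\td v .
\end{equation}
Here $g$, $X$ and $F$ are a Riemannian metric, a vector field and a function on $M$, $\alpha$ is a connection on $P$ with curvature $B$, and $q$ and $\phi$ are sections of the adjoint bundle and of an associated vector bundle. Such fields describe the near-horizon limit of an extremal Killing horizon $r=0$ with cross-section $M$, see \cite{KL13}. We call $\Phi$ \emph{rotating} if $X^\flat$ is not exact.

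The fields (\ref{NHG}) are invariant under $\partial_v$ and the boost $b=v\partial_v-r\partial_r$. To describe further symmetries, choose a positive function $\Gamma$ on $M$ and a constant $A_0$, and set
\begin{equation}\label{defK}
K^\flat=\Gamma X^\flat+\td\Gamma,\qquad A=\Gamma F-\Gamma^{-1}|K|^2,\qquad \psi=\Gamma q .
\end{equation}
Let $\nabla$ be the covariant derivative defined by $g$ and $\alpha$. The \emph{defect} of $\Phi$ is $Z=(z,u,a)$, where
\begin{equation}\label{defZ}
\begin{gathered}
z=(s,\chi,\eta)=\big(\Lie_Kg,\ \nabla_K\phi-\psi\cdot\phi,\ \iota_KB+\nabla\psi\big),\\
u=K(\log\Gamma),\qquad a=A-A_0 .
\end{gathered}
\end{equation}
We say that $\Phi$ has \emph{enhanced symmetry} if $Z=0$ for some $\Gamma$ and $A_0$. In that case $K$ is a Killing vector, non-zero if $\Phi$ is rotating, and the spacetime is fibred over a Lorentzian surface of constant curvature $A_0$. Both $K$ and the Killing vectors of this surface lift to symmetries of all the fields (Lemma \ref{lem_Lie}). If $A_0<0$ the surface is AdS$_2$.

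Enhanced symmetry is the hypothesis behind Sen's entropy function and the attractor mechanism in higher-derivative gravity \cite{Sen,AGJST}. Kunduri, Lucietti and Reall \cite{KLR} derived it from the field equations in four and five spacetime dimensions, for neutral scalars and abelian gauge fields, and showed that it survives higher-derivative corrections to all orders. They assumed $n-1$ commuting rotational symmetries, which reduce the equations to ODEs. For the vacuum Einstein equations this assumption was removed, in all dimensions, by Dunajski and Lucietti \cite{DL}; the invariance of $X$ for positive cosmological constant was supplied in \cite{CDKL}. Their intrinsic rigidity theorem was extended to Einstein--Maxwell theory in \cite{CKL,KaL}, and by Colling \cite{Col} to all matter obeying the null energy condition. Kami\'nski and Szereszewski \cite{KS} then deduced it from the Raychaudhuri equation. Higher-derivative terms, viewed as a stress tensor, need not obey the null energy condition, so these results do not cover them. The rigidity theorem for effective field theories of Hollands, Ishibashi and Reall \cite{HIR} concerns non-degenerate horizons.

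This leaves the question of whether extremal horizons in higher-derivative gravity have enhanced symmetry when no rotational symmetry is assumed. We answer it for theories whose leading part has the gauge invariant Lagrangian
\begin{equation}\label{L0}
R(\bg)-\mathcal{V}(\phi)-\langle D^\mu\phi,D_\mu\phi\rangle-\tfrac12\langle\cF^{\mu\nu},\cF_{\mu\nu}\rangle+L_{\rm top}.
\end{equation}
Here $D$ is the spacetime covariant derivative, $\cF$ is the curvature of $\cA$, the potential $\mathcal V$ is arbitrary, and the inner products are positive definite and may depend on $\phi$. The last term is a sum of metric independent theta and Chern--Simons terms for $\cA$. Write $E_0[\Phi]=0$ for the field equations of (\ref{L0}). The corrections may come from any \emph{covariant theory}, that is, from any local action invariant under compactly supported diffeomorphisms and gauge transformations (see \S\ref{sec_cov}).

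\begin{theorem}\label{thm_EFT}
Let $E_\lambda=E_0+\lambda H_\lambda$, $|\lambda|\leq1$, where $H_\lambda$ is a smooth family of covariant theories of some finite order. For a near-horizon geometry $\Phi$ let $\Gamma$ be the unique positive function of integral one such that $\dv K=0$, and let $A_0$ be the mean value of $A$.
\begin{itemize}
\item Let $\mathcal C$ be a set of data $(g,X,F,\phi,\alpha,q)$ which is compact in the $C^\infty$ topology. For every integer $N\geq1$ there is a constant $C$ such that, for all data in $\mathcal C$ and all $|\lambda|\leq 1$,
\begin{equation}\label{main_est}
\|Z\|_{L^2(M)}\leq C\Big(\sup_{v=0,\ |r|\leq1}\big|E_\lambda[\Phi]\big|+|\lambda|^N\Big),
\end{equation}
where $|\cdot|$ is any fixed positive definite norm.
\item If a smooth family $\Phi_\lambda$ of near-horizon geometries satisfies $E_\lambda[\Phi_\lambda]=O(\lambda^N)$, then $Z=O(\lambda^N)$ together with all its derivatives on $M$.
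\item If $H^{(1)},H^{(2)},\dots$ are covariant theories, then every formal power series solution of $E_0+\sum_{k\geq1}\lambda^kH^{(k)}=0$ of the form (\ref{NHG}) has $Z=0$.
\end{itemize}
\end{theorem}

Thus the symmetry holds to whatever order the equations are solved. No non-degeneracy of the leading order solution is required, and (\ref{main_est}) also applies to solutions which have no expansion in powers of $\lambda$. If the leading order solution is rotating and obeys the strong energy condition, then $A_0<0$ at $\lambda=0$ by \cite[Theorem 2]{Col}, so the corrected geometry is fibred over AdS$_2$ to all orders.

If the field equations are of second order, then no expansion is needed. Let $W(t,h,h')$ denote their principal symbol: a perturbation of $\Phi$ which vanishes together with its first derivative at a point, and has second derivative $t\otimes h$ there, changes $E\cdot h'$ at the rate $W(t,h,h')$. Here $t$ is a symmetric two-tensor, and such a tensor is also regarded as the perturbation $(t,0,0)$. At a point of $M=\{v=r=0\}$, and for a perturbation $z=(s,\chi,\eta)$ with no $\td v$ or $\td r$ components, put
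\begin{equation}\label{defPiQ}
\Pi(z)=W(\td r^2,\td v^2,z),\qquad Q(z)=W(\td v\,\td r,z,z).
\end{equation}

\begin{theorem}\label{thm_exact}
Let $\Phi$ be a near-horizon geometry which solves a covariant theory with second order field equations. Suppose that at every point of $M$
\begin{itemize}
\item[(a)] $\Pi(\zeta^2)>0$ for all non-zero $\zeta\in T^*M$, and
\item[(b)] $Q$ is positive definite on the kernel of $\Pi$.
\end{itemize}
Then $\Phi$ has enhanced symmetry. In particular, if $\Phi$ is rotating then $(M,g)$ admits a non-zero Killing vector which preserves all the data.
\end{theorem}

Conditions (a) and (b) are open, and they hold for (\ref{L0}). They therefore hold whenever the higher-derivative contribution to the principal symbol is small on $M$. The theorem applies at weak coupling to the theories of Lovelock \cite{Lov} and Horndeski \cite{Horn}, and to the four-derivative Einstein--Maxwell theory discussed in \cite{Reall}.

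Both theorems rest on one identity (Proposition \ref{prop_flux} in \S\ref{sec_flux}). We perturb $\Phi$ by its Lie derivatives along the two vector fields which ought to be symmetries, and show that on a solution the symplectic flux of this pair through the horizon vanishes. The flux is quadratic in $Z$ in every theory, and for Einstein gravity its vanishing is the integrated form of the divergence identity of \cite{DL}. It controls $z$, while $u$ and $a$ are controlled by the curvature components computed in \S\ref{sec_general}. Theorem \ref{thm_EFT} is proved in \S\ref{sec_EFT}, and Theorem \ref{thm_exact} in \S\ref{sec_exact}. In \S\ref{sec_EGB} we give explicit inequalities implying (a) and (b) in five-dimensional Einstein--Gauss--Bonnet theory, and construct strongly coupled rotating horizons in six dimensions with no Killing vector.

All fields are smooth, and juxtaposition of one-forms denotes the symmetrised product. Our results concern the near-horizon geometry only; we do not extend $K$ to a parent black hole spacetime.

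\section{General properties of near-horizon geometries}\label{sec_general}

No field equations are used in this section. Unless stated otherwise, $\Gamma>0$ and $A_0$ are arbitrary.

\subsection{Candidate symmetries}
Put $r=\Gamma\rho$ and
\[
\bg_0=A_0\rho^2\td v^2+2\,\td v\,\td\rho,\qquad \theta^i=\td x^i+\rho K^i\td v,
\]
where $x^i$ are coordinates on $M$. Then $b=v\partial_v-\rho\partial_\rho$, and (\ref{NHG}) becomes
\begin{equation}\label{NHG2}
\bg=\Gamma\bg_0+\Gamma a\rho^2\td v^2+g_{ij}\theta^i\theta^j,\qquad \cA=\alpha+\psi\rho\,\td v .
\end{equation}
Vector fields on $M$, denoted by $U,V,V'$, are extended using the product structure in the coordinates $(v,\rho,x)$. They are orthogonal to the null vectors
\[
\ell=\partial_v-\tfrac12A\rho^2\partial_\rho-\rho K,\qquad \lb=\partial_\rho,\qquad \bg(\ell,\lb)=\Gamma .
\]
The \emph{weight} of a component of a covariant tensor in the frame $(\ell,\lb,\partial_i)$ is the number of arguments $\ell$ minus the number of arguments $\lb$. We have $[b,\ell]=-\ell$ and $[b,\lb]=\lb$. Hence, for a smooth tensor invariant under $\partial_v$ and $b$, a component of weight $w$ is $\rho^w$ times a function on $M$, and vanishes if $w<0$. For example
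\begin{equation}\label{matter}
D_\ell\phi=-\rho\chi,\qquad \cF(U,\ell)=\rho\,\eta(U),\qquad \cF(\lb,\ell)=\psi,\qquad \cF(U,V)=B(U,V),
\end{equation}
and every invariant symmetric two-tensor has the form
\begin{equation}\label{invT}
T=\tau(\bg_0+a\rho^2\td v^2)+2\rho\beta_i\theta^i\td v+\gamma\rho^2\td v^2+T_{ij}\theta^i\theta^j
\end{equation}
with coefficients defined on $M$. Note that $T(\ell,U)=\rho\beta(U)$ and $T(\ell,\ell)=\rho^2\gamma$.

Infinitesimal diffeomorphisms and gauge transformations are described together by $G$-invariant vector fields on $\R^2\times P$, which act on $\Phi$ by the Lie derivative. Let $\hK$ be the invariant lift of $K$ with $\alpha(\hK)=\psi$, and, as in \cite{DL,Col}, let
\[
Y=\partial_\rho-v\hK+A_0\big(\tfrac12v^2\partial_v-v\rho\,\partial_\rho\big).
\]
The field $\hK$ commutes with $\partial_v$, $b$ and $Y$, and
\[
[b,\partial_v]=-\partial_v,\qquad [b,Y]=Y,\qquad [\partial_v,Y]=A_0b-\hK .
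\]
If $A_0\neq0$ then $\partial_v$, $Y$ and $A_0b-\hK$ span $\mathfrak{sl}(2,\R)$. If $A_0=0$ we obtain the two-dimensional Poincar\'e algebra, centrally extended by $\hK$.

\begin{lemma}\label{lem_Lie}
Every near-horizon geometry satisfies
\begin{align}
\Lie_{\hK}\Phi&=\big(\Gamma u\,\bg_0+K(\Gamma a)\rho^2\td v^2+s_{ij}\theta^i\theta^j,\ \chi,\ \eta_i\theta^i\big),\label{LK}\\
\Lie_Y\Phi&=-v\,\Lie_{\hK}\Phi+\big(2\Gamma a\rho\,\td v^2,\ 0,\ 0\big).\label{LY}
\end{align}
In particular $\hK$ and $Y$ both preserve $\Phi$ if and only if $Z=0$. For a tensor of the form (\ref{invT}),
\begin{equation}\label{LYT}
\Lie_YT=-v\,\Lie_KT+2\beta_i\theta^i\td v+2(\gamma+a\tau)\rho\,\td v^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Lie_K\theta^i=(\partial_jK^i)\theta^j$. On $P$ we have $\Lie_{\hK}\phi=\chi$ and $\Lie_{\hK}\alpha=\eta$, and so $\Lie_{\hK}\psi=\eta(K)$. This gives (\ref{LK}). The derivation $\Lie_Y+v\Lie_{\hK}$ annihilates $\bg_0$ and all functions on $P$, and it maps
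\[
\rho\,\td v\mapsto\td v,\qquad \td x^i\mapsto-K^i\td v,\qquad \alpha\mapsto-\psi\,\td v .
\]
It therefore annihilates $\theta^i$ and $\cA$. Applying it to (\ref{NHG2}) and (\ref{invT}) gives (\ref{LY}) and (\ref{LYT}).
\end{proof}

\subsection{Curvature}
We need the curvature components of $\bg$ of positive weight. Our convention is $\Rm(\xi_1,\xi_2,\xi_3,\xi_4)=\bg(R(\xi_1,\xi_2)\xi_3,\xi_4)$, where $R(\xi_1,\xi_2)=[D_{\xi_1},D_{\xi_2}]-D_{[\xi_1,\xi_2]}$. The symbol $\equiv$ denotes equality up to terms containing a factor $s$ or $\nabla s$. Define one-forms on $M$ by
\begin{equation}\label{kappa}
\sigma=\td u-u\,\Gamma^{-1}K^\flat,\qquad \kappa=\td A+\tfrac12\sigma .
\end{equation}
Identities corresponding to (\ref{Ricci}) below appear in \cite{DL,KS}.

\begin{lemma}\label{lem_curv}
We have $\Rm(U,V,\ell,V')\equiv0$ and
\begin{align}
\Rm(U,\ell,\ell,\lb)&\equiv-\rho\,\Gamma\kappa(U),\label{Rm1}\\
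\Rm(U,\ell,\ell,U)&\equiv-\tfrac12\rho^2\big(\Gamma\,\nabla^2A(U,U)+U(A)\,(K^\flat+\td\Gamma)(U)\big).\label{Rm2}
\end{align}
Consequently the Ricci tensor of $\bg$ satisfies
\begin{equation}\label{Ricci}
\Ric(\ell,U)\equiv\rho\,\kappa(U),\qquad \Ric(\ell,\ell)\equiv-\tfrac12\rho^2\big(\dv(\Gamma\nabla A)+K(A)\big).
\end{equation}
\end{lemma}

\begin{proof}
The brackets of the frame are $[\lb,U]=0$ and
\begin{equation}\label{brackets}
[\ell,\lb]=\rho A\,\lb+K,\qquad [\ell,U]=\tfrac12\rho^2U(A)\,\lb-\rho[K,U].
\end{equation}
The Koszul formula gives (see also \cite[\S2.1]{KS})
\begin{equation}\label{conn}
\begin{aligned}
D_UV&=\nabla_UV+\tfrac12\rho\,\Gamma^{-1}s(U,V)\,\lb, & D_U\ell&=-\tfrac12X^\flat(U)\,\ell-\tfrac12\rho\,s(U,\cdot)^\sharp,\\
D_{\lb}\ell&=-\tfrac12(K+\nabla\Gamma), & D_\ell\ell&=-\rho(A+u)\,\ell-\tfrac12\rho^2\Gamma\nabla A .
\end{aligned}
\end{equation}
It follows that $R(U,V)\ell\equiv-\frac12\td X^\flat(U,V)\ell$ and
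\begin{align*}
R(U,\ell)\ell\equiv&-\rho\big(\td(A+u)+\tfrac12\Lie_KX^\flat\big)(U)\,\ell\\
&-\tfrac12\rho^2\Big(\nabla_U(\Gamma\nabla A)+\tfrac12\Gamma X^\flat(U)\nabla A+\tfrac12U(A)(K+\nabla\Gamma)\Big).
\end{align*}
Substituting $\Gamma X^\flat=K^\flat-\td\Gamma$ and $\Lie_KX^\flat\equiv-\td u-u\Gamma^{-1}K^\flat$ yields (\ref{Rm1}) and (\ref{Rm2}). Taking traces yields (\ref{Ricci}).
\end{proof}

\subsection{The choice of $\Gamma$}\label{sec_Gamma}
A real scalar second order elliptic operator on a closed connected manifold has a real eigenvalue, called principal, whose eigenspace is spanned by a positive function \cite[Lemma 4.1]{AMS}. The use of this fact to select $\Gamma$ comes from \cite{LR,DL}.

\begin{lemma}\label{lem_Gamma}
There is a unique $\Gamma>0$ with $\dv K=0$ and $\int_M\Gamma=1$. It depends continuously on $(g,X)$ in the $C^\infty$ topology, and smoothly on parameters.
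\end{lemma}

\begin{proof}
Integrating the eigenvalue equation shows that the principal eigenvalue of $\Gamma\mapsto\dv(\nabla\Gamma+\Gamma X)$ is zero. This proves the first claim. The map $\Gamma\mapsto\dv(\nabla\Gamma+\Gamma X)+\int_M\Gamma$ is then injective and of index zero, so it is an isomorphism $H^{k+2}\to H^k$ for every $k\geq0$. The required function is the preimage of $1$, and the second claim follows.
\end{proof}

\section{The flux identity}\label{sec_flux}

\subsection{Covariant theories}\label{sec_cov}
By a covariant theory we mean a triple of tensors $E[\Phi]=(E^{\mu\nu},E_\phi,E^\mu)$ with two properties. First, $E$ is a smooth covariant function of $\bg$, $\phi$, $\Rm$, $\cF$ and finitely many of their covariant derivatives (and of an orientation, if one is given). Second, $E$ is the variational derivative of a local action which is invariant under compactly supported infinitesimal diffeomorphisms and gauge transformations. Thus the variation of the action in the direction $h$ is $\int E\cdot h\,{\rm vol}_{\bg}$. The action need only be defined locally, so gauge, gravitational and mixed Chern--Simons terms are allowed.

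Let $Lh$ be the linearisation of $E\,{\rm vol}_{\bg}$ in the direction $h$, divided by ${\rm vol}_{\bg}$. We recall three standard facts (see \cite{LW}), which hold whether or not $\Phi$ is a solution. Since $L$ is the Hessian of the action, it is formally self-adjoint. Integrating by parts with $D$ and antisymmetrising, we get
\begin{equation}\label{green}
h\cdot Lh'-h'\cdot Lh=\dv_{\bg}\omega(h,h').
\end{equation}
The \emph{symplectic current} $\omega$ is an antisymmetric bilinear differential operator whose coefficients are covariant functions of $\Phi$. Any $\omega$ with these properties may be used below. Next, if $\xi$ is a $G$-invariant vector field (we use the same letter for its projection to spacetime), covariance gives
\begin{equation}\label{covar}
L(\Lie_\xi\Phi)=\Lie_\xi E+(\dv_{\bg}\xi)E .
\end{equation}
Finally,
\begin{equation}\label{noether}
E\cdot\Lie_\xi\Phi=\dv_{\bg}C_\xi,\qquad C_\xi^\mu=2E^{\mu\nu}\xi_\nu+E^\mu\cdot\cA(\xi).
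\end{equation}
Indeed, the difference of the two sides is algebraic in $\xi$, and by invariance of the action it integrates to zero for all $\xi$ with small compact support.

\begin{prop}\label{prop_flux}
For every covariant theory, every near-horizon geometry $\Phi$, and every choice of $\Gamma>0$ and $A_0$,
\begin{equation}\label{flux}
\int_M\omega^r\big(\Lie_Y\Phi,\Lie_{\hK}\Phi\big)=-\int_M\Gamma\,E[\Phi]\cdot\Lie_{\hK}\Phi .
\end{equation}
Here $\omega^r=\td r(\omega)$, and the integrals are taken at $v=r=0$ with the measure of $g$.
\end{prop}

\begin{proof}
Let $\xi_1,\xi_2$ be $G$-invariant vector fields and let $h_i=\Lie_{\xi_i}\Phi$. By (\ref{covar}),
\[
h_1\cdot Lh_2=\dv_{\bg}\big((E\cdot h_1)\xi_2\big)-E\cdot\Lie_{\xi_2}h_1 .
\]
Antisymmetrising, and using (\ref{green}), (\ref{noether}) and $\Lie_{\xi_1}h_2-\Lie_{\xi_2}h_1=\Lie_{[\xi_1,\xi_2]}\Phi$, we see that
\[
J=\omega(h_1,h_2)-(E\cdot h_1)\xi_2+(E\cdot h_2)\xi_1-C_{[\xi_1,\xi_2]}
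\]
is divergence-free. As ${\rm vol}_{\bg}=\Gamma\,\td v\wedge\td\rho\wedge{\rm vol}_g$, the integrals over the surfaces of constant $(v,\rho)$ satisfy
\begin{equation}\label{cons}
\partial_v\int_M\Gamma J^v+\partial_\rho\int_M\Gamma J^\rho=0 .
\end{equation}

Take a compactly supported function $f(\rho)$ equal to $1$ near $\rho=0$, and choose
\[
\xi_2=f\hK,\qquad \xi_1=\partial_\rho-v\xi_2+A_0\big(\tfrac12v^2\partial_v-v\rho\,\partial_\rho\big).
\]
We claim that $\partial_vJ^v=0$ at $v=0$. We have $[\partial_v,\xi_2]=0$ and $[\partial_v,\xi_1]=A_0b-\xi_2$. Since $\partial_v$ and $b$ preserve $\Phi$, this gives $\Lie_{\partial_v}h_2=0$ and $\Lie_{\partial_v}h_1=-h_2$. Hence
\[
\Lie_{\partial_v}\,\omega(h_1,h_2)=-\omega(h_2,h_2)=0 .
\]
The next two terms of $J^v$ are $O(v^2)$, because $\xi_2^v=0$ and $\xi_1^v=\frac12A_0v^2$. For the last term, $[\xi_1,\xi_2]=(1-A_0v\rho)f'\hK$, so $C_{[\xi_1,\xi_2]}=(1-A_0v\rho)f'C_{\hK}$. The vector field $C_{\hK}$ is invariant under $\partial_v$ and $b$, and $\Gamma C^v_{\hK}=\bg(C_{\hK},\lb)$ has weight $-1$, so it vanishes. This proves the claim.

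By (\ref{cons}), the value of $\int_M\Gamma J^\rho$ at $v=0$ is independent of $\rho$. It is zero outside the support of $f$, and therefore also at $\rho=0$. Near $\rho=0$ we have $\xi_1=Y$, $\xi_2=\hK$ and $[\xi_1,\xi_2]=0$, so on $M$
\[
J^\rho=\omega^\rho\big(\Lie_Y\Phi,\Lie_{\hK}\Phi\big)+E\cdot\Lie_{\hK}\Phi .
\]
Since $\td r=\Gamma\td\rho$ on $M$, this proves (\ref{flux}).
\end{proof}

\subsection{Second order equations}
A covariant theory has \emph{second order equations} if $E$ depends only on $\bg,\phi,D\phi,\cF$ and on
\[
\cS=(\Rm,\ D^2\phi,\ D\cF),
\]
where $D^2\phi$ is symmetrised. We then have $h'\cdot Lh=W^{\mu\nu}(D_\mu D_\nu h,h')+\dots$ with $W^{\mu\nu}=W^{\nu\mu}$, and $W(t,h,h')=t_{\mu\nu}W^{\mu\nu}(h,h')$. For a covector $\zeta$, and a pair $p=(\vartheta,c)$ consisting of a covector and an element of the adjoint bundle, write $\zeta\cdot p=(\zeta\vartheta,0,\zeta\otimes c)$. The following symmetries are essentially those found by Reall \cite[\S2]{Reall}.

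\begin{lemma}\label{lem_symbol}
For any field configuration, $W(t,h,h')$ is symmetric in $h$ and $h'$, and
\begin{gather}
W(\zeta^2,\zeta\cdot p,h)=0,\qquad W(\zeta^2,\zeta'\cdot p,h)=-2W(\zeta\zeta',\zeta\cdot p,h),\label{W1}\\
W(t,t',h)=W(t',t,h)\label{W2}
\end{gather}
for all covectors $\zeta,\zeta'$ and symmetric tensors $t,t'$.
\end{lemma}

\begin{proof}
The symmetry in $h,h'$ follows from self-adjointness of $L$. The principal symbol of $\xi\mapsto\Lie_\xi\Phi$ is $\zeta\cdot(2\xi^\flat,\cA(\xi))$, and the right side of (\ref{covar}) contains no third derivatives of $\xi$. This gives the first identity in (\ref{W1}), and polarising in $\zeta$ gives the second. For $p=(\zeta',0)$ the second identity reads $W(\zeta^2,\zeta'^2,h)=-2W(\zeta\zeta',\zeta\zeta',h)$, which is symmetric in $\zeta$ and $\zeta'$. Squares span the symmetric tensors, so (\ref{W2}) follows.
\end{proof}

\begin{lemma}\label{lem_flux2}
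For a theory with second order equations the current can be chosen so that, on $M$,
\begin{equation}\label{flux2}
\omega^r\big(\Lie_Y\Phi,\Lie_{\hK}\Phi\big)=Q(z)-2(u+a)\Pi(z).
\end{equation}
\end{lemma}

\begin{proof}
The operator $L-D_\mu W^{\mu\nu}D_\nu$ is self-adjoint and of first order. We may therefore take
\[
\omega^\mu(h,h')=W^{\mu\nu}(h,D_\nu h')-W^{\mu\nu}(h',D_\nu h)+\text{terms algebraic in $h$ and $h'$}.
\]
Let $h=\Lie_Y\Phi$ and $h'=\Lie_{\hK}\Phi$. By Lemma \ref{lem_Lie}, on $M$
\[
h=0,\qquad Dh=-\td v\otimes h'+2a\,\td r\otimes\td v^2,\qquad h'=z+2u\,\td v\,\td r .
\]
Hence $\omega^r=W(\td v\,\td r,h',h')-2aW(\td r^2,\td v^2,h')$. By (\ref{W1}),
\[
W(\td v\,\td r,\td v\,\td r,\,\cdot\,)=-\tfrac12W(\td r^2,\td v^2,\,\cdot\,),\qquad W(\td r^2,\td v^2,\td v\,\td r)=0,
\]
and expanding $h'$ gives (\ref{flux2}).
\end{proof}

For the Lagrangian (\ref{L0}) the topological terms do not contribute to $W$. For $h=(h_0,h_1,h_2)$ the standard linearisation formulae give
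\begin{align*}
W(\zeta^2,h,h)={}&\tfrac12|\zeta|^2\big(|h_0|^2-(\tr h_0)^2\big)-|h_0(\zeta,\cdot)|^2+h_0(\zeta,\zeta)\tr h_0\\
&+2|\zeta|^2|h_1|^2+2|\zeta|^2|h_2|^2-2|h_2(\zeta)|^2 ,
\end{align*}
with contractions taken using $\bg$ and the inner products in (\ref{L0}). Therefore
\begin{equation}\label{PiQ0}
\Pi(z)=\tfrac12\tr s,\qquad Q(z)=\tfrac12\big(|s|^2-(\tr s)^2\big)+2|\chi|^2+2|\eta|^2 ,
\end{equation}
so (a) and (b) hold. The positivity here is the same as that of the flux of canonical energy through a horizon in Einstein gravity \cite{HW}.

\section{Rigidity in effective field theory}\label{sec_EFT}

Throughout this section $\Phi\in\mathcal C$, and $\Gamma$ and $A_0$ are chosen as in Theorem \ref{thm_EFT}. Thus
\begin{equation}\label{gauge}
\tr s=0,\qquad \int_Ma=0,\qquad \int_Mu=0 .
\end{equation}
We write $\|\cdot\|_k$ for the norm of $H^k(M)$, $\varepsilon$ for the supremum in (\ref{main_est}), and $\lesssim$ for an inequality with a constant independent of $\Phi\in\mathcal C$ and $\lambda$. By Lemma \ref{lem_Gamma} the functions $\Gamma^{\pm1}$ are bounded in every $C^k$ norm. The same is then true of $Z$, and of the coefficients of all the differential operators below. Fix an integer $k$ which is large compared with the order of $H_\lambda$.

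\begin{lemma}\label{lem_z}
$\|z\|_0^2\lesssim\varepsilon\|Z\|_0+|\lambda|\,\|Z\|_k^2$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop_flux} to $E_\lambda$ with $\omega=\omega_0+\lambda\omega_H$, where $\omega_0$ is the current of Lemma \ref{lem_flux2} for $E_0$ and $\omega_H$ is a current for $H_\lambda$, smooth in $\lambda$. By (\ref{PiQ0}) and (\ref{gauge}),
\begin{multline*}
\int_M\big(\tfrac12|s|^2+2|\chi|^2+2|\eta|^2\big)\\
=-\int_M\Gamma\,E_\lambda\cdot(z+2u\,\td v\,\td r)-\lambda\int_M\omega_H^r\big(\Lie_Y\Phi,\Lie_{\hK}\Phi\big).
\end{multline*}
By Lemma \ref{lem_Lie} each argument of $\omega_H$ is linear in $Z$ and its derivatives. The last integral is therefore bounded by a multiple of $\|Z\|_k^2$.
\end{proof}

\begin{lemma}\label{lem_ua}
$\|a\|_1+\|u\|_0\lesssim\|z\|_0+\varepsilon+|\lambda|\,\|Z\|_k$.
\end{lemma}

\begin{proof}
Denote the right side by $\delta$. Let $T$ be the metric component of $H_\lambda[\Phi]$ with lowered indices, written as in (\ref{invT}). By covariance $\Lie_YT$ is the linearisation of $T$ applied to $\Lie_Y\Phi$. Evaluating (\ref{LYT}) at $(v,\rho)=(0,1)$ and using (\ref{LK}) and (\ref{LY}), we find $\|\beta\|_0+\|\gamma\|_0\lesssim\|Z\|_k$. The coefficients $\beta,\gamma$ of the metric component of $E_0=E_\lambda-\lambda H_\lambda$ are therefore $\lesssim\delta$ in $L^2$.

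Up to a multiple of $\bg$, which does not affect $\beta$ or $\gamma$, this component is
\[
-\Ric_{\mu\nu}+\langle D_\mu\phi,D_\nu\phi\rangle+\langle\cF_{\mu\mu'},\cF_\nu{}^{\mu'}\rangle .
\]
By (\ref{matter}), each contribution of the matter terms to $\beta$ and $\gamma$ contains a factor $\chi$ or $\eta$. The terms omitted in (\ref{Ricci}) are $\lesssim\|s\|_0$ in $H^{-1}$. Thus
\begin{equation}\label{two_eqs}
\|\dv(\Gamma\nabla a)+K(a)\|_{-1}\lesssim\delta,\qquad \|\td a+\tfrac12\sigma\|_{-1}\lesssim\delta .
\end{equation}
Pair the first expression with $a$. Since $\dv K=0$, we get $\int_M\Gamma|\td a|^2\lesssim\delta\|a\|_1$. The Poincar\'e inequality and (\ref{gauge}) give $\|a\|_1\lesssim\delta$, and then $\|\sigma\|_{-1}\lesssim\delta$ by (\ref{two_eqs}).

To estimate $u$, consider
\[
\mathbb{L}f=-\dv(\Gamma\nabla f)+\Gamma^{-1}|K|^2f .
\]
After the substitution $f\mapsto\Gamma^{-1}f$, this is the operator used in \cite[Appendix]{CDKL} to prove $K(\Gamma)=0$ in vacuum. From (\ref{kappa}) and $\dv K=0$ we obtain
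\[
\mathbb{L}u=-\dv(\Gamma\sigma)-\sigma(K),
\]
so $\|\mathbb{L}u\|_{-2}\lesssim\delta$. The operator $f\mapsto\mathbb{L}f+\int_Mf$ is self-adjoint, and it is uniformly positive by the Poincar\'e inequality. By elliptic regularity its inverse is uniformly bounded from $L^2$ to $H^2$, and by duality from $H^{-2}$ to $L^2$. As $\int_Mu=0$, we conclude that $\|u\|_0\lesssim\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_EFT}]
Lemmas \ref{lem_z} and \ref{lem_ua} give $\|Z\|_0^2\lesssim\varepsilon\|Z\|_0+\varepsilon^2+|\lambda|\|Z\|_k^2$, and so
\[
\|Z\|_0\lesssim\varepsilon+|\lambda|^{1/2}\|Z\|_k .
\]
The norm $\|Z\|_{2Nk}$ is bounded on $\mathcal C$, so interpolation gives $\|Z\|_k\lesssim\|Z\|_0^{1-1/(2N)}$. By Young's inequality with exponents $2N$ and $2N/(2N-1)$,
\[
\|Z\|_0\leq C\varepsilon+C|\lambda|^N+\tfrac12\|Z\|_0 ,
\]
which proves (\ref{main_est}).

For the second part take $\mathcal C=\{\Phi_\lambda:|\lambda|\leq\lambda_0\}$ with $\lambda_0$ small. Then $\|Z\|_0=O(\lambda^N)$. By Lemma \ref{lem_Gamma} the defect is smooth in $(\lambda,x)$, so its Taylor coefficients in $\lambda$ of order less than $N$ vanish identically on $M$.

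For the third part, truncate the equations and the formal solution at order $N$. For small $\lambda$ this gives a smooth family as in the second part. The coefficients of $\Gamma$, $A_0$ and $Z$ of order less than $N$ are unchanged by the truncation, and $N$ is arbitrary.
\end{proof}

\section{Rigidity at finite coupling}\label{sec_exact}

In this section $\Phi$ is an exact solution of a theory with second order equations. The condition $\dv K=0$ is replaced by one adapted to the theory.

\subsection{The Killing vector}

\begin{prop}\label{prop_killing}
If (a) and (b) hold, then $z=0$ for some $\Gamma>0$.
\end{prop}

\begin{proof}
The forms $\Pi$ and $Q$ do not depend on $\Gamma$, while $z$ depends linearly on $\Gamma$ by (\ref{defK}) and (\ref{defZ}). Hence $\Gamma\mapsto\Pi(z)$ is a linear differential operator with leading part $2\Pi(\nabla^2\Gamma)$. It is elliptic by (a). Let $\Gamma>0$ be its principal eigenfunction (\S\ref{sec_Gamma}), so that $\Pi(z)=c\,\Gamma$ for a real constant $c$. By Proposition \ref{prop_flux} and Lemma \ref{lem_flux2},
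\[
\int_M\big(Q(z)-2(u+A-A_0)\Pi(z)\big)=0
\]
for \emph{every} constant $A_0$. The coefficient of $A_0$ must vanish, so $c=0$. Thus $\Pi(z)=0$ and $\int_MQ(z)=0$, and (b) gives $z=0$.
\end{proof}

\subsection{Invariance of the remaining data}

\begin{prop}\label{prop_inherit}
If (a) holds and $z=0$, then $A$ is constant and $u=0$.
\end{prop}

\begin{proof}
Fix $x\in M$. Use the frame $(\ell,\lb,\partial_i)$ to identify the tangent spaces at the points $(v,\rho,x)=(0,\rho,x)$ with the one at $\rho=0$. There the covectors $\td v$ and $\td r$ annihilate $TM$, and $\td v(\ell)=1$, $\td r(\lb)=\Gamma$, $\td v(\lb)=\td r(\ell)=0$. By (\ref{matter}) and $z=0$, the tensors $\bg,\phi,D\phi,\cF$ have only components of weight zero, so they do not depend on $\rho$. By covariance, $E$ at these points is given by a fixed smooth function $E(\cS)$. Decomposing $\cS$ by weight, the field equations read
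\begin{equation}\label{Erho}
E(\cS_0+\rho\,\cS_1+\rho^2\cS_2)=0\qquad\text{for all }\rho .
\end{equation}

Let $\cS(t,h)$ be the change in $\cS$ caused by a perturbation with vanishing one-jet and second derivative $t\otimes h$. For $h=(h_0,h_1,h_2)$ its components are $D^2\phi=t\otimes h_1$ and
\begin{align*}
\Rm(\xi,\xi',\xi',\xi)&=t(\xi,\xi')h_0(\xi,\xi')-\tfrac12t(\xi,\xi)h_0(\xi',\xi')-\tfrac12t(\xi',\xi')h_0(\xi,\xi),\\
D_\xi\cF&=t(\xi,\cdot)\wedge h_2 .
\end{align*}
By the definition of $W$, the derivative of $E(\cS)\cdot h'$ in the direction $\cS(t,h)$ is $W(t,h,h')$.

We first compute $\cS_1$ and $\cS_2$. The curvature is given by Lemma \ref{lem_curv}, now with equalities. From (\ref{matter}), (\ref{brackets}) and (\ref{conn}), and since $D_\ell\psi=-\rho\eta(K)=0$, the other components of weight one are
\[
D^2\phi(U,\ell)=0,\qquad (D_U\cF)(V,\ell)=0,\qquad (D_\ell\cF)(\lb,\ell)=\rho u\psi ,
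\]
together with $(D_\ell\cF)(U,V)$, which vanishes by the Bianchi identity. The other components of weight two are
\[
D^2\phi(\ell,\ell)=\tfrac12\rho^2\Gamma\,\nabla_{\nabla A}\phi,\qquad (D_\ell\cF)(U,\ell)=\tfrac12\rho^2\big(\Gamma B(U,\nabla A)-U(A)\psi\big).
\]
Therefore
\begin{align*}
\cS_1&=\cS(\td v^2,\td r\cdot p),\qquad p=(4\kappa,-uq),\\
\cS_2&=\cS(\Gamma\nabla^2A,\td v^2)+\text{terms linear in }\td A .
\end{align*}

Consider the component $E\cdot\td r^2$. By Lemma \ref{lem_symbol},
\[
W(\td v^2,\td r\cdot p,\td r^2)=W(\td r^2,\td r\cdot p,\td v^2)=0 .
\]
This holds at every value of $\cS$, because the lemma does not use the field equations. So $E(\cS)\cdot\td r^2$ is constant in the direction $\cS_1$, and (\ref{Erho}) gives $E(\cS_0+\rho^2\cS_2)\cdot\td r^2=0$. Take the coefficient of $\rho^2$. Lemma \ref{lem_symbol} gives $W(t,\td v^2,\td r^2)=\Pi(t)$, so we obtain
\[
\Gamma\,\Pi(\nabla^2A)+\Theta(A)=0
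\]
for a smooth vector field $\Theta$ on $M$. By (a) and the strong maximum principle, $A$ is constant.

Now pair (\ref{Erho}) with $\td r\,\zeta$, where $\zeta\in T_x^*M$, and take the coefficient of $\rho$. This gives $W(\td v^2,\td r\cdot p,\td r\,\zeta)=0$. By Lemma \ref{lem_symbol},
\[
W(\td v^2,\td r\,\kappa,\td r\,\zeta)=W(\td r\,\kappa,\td r\,\zeta,\td v^2)=-\tfrac12\Pi(\kappa\zeta),
\]
and hence
\[
2\Pi(\kappa\zeta)=-u\,W\big(\td v^2,(0,0,\td r\otimes q),\td r\,\zeta\big)\qquad\text{for all }\zeta .
\]
The bilinear form $(\kappa,\zeta)\mapsto\Pi(\kappa\zeta)$ is non-degenerate by (a), so $\kappa=u\vartheta$ for a smooth one-form $\vartheta$ on $M$. Since $\td A=0$, (\ref{kappa}) becomes
\[
\td u=u\,\big(2\vartheta+\Gamma^{-1}K^\flat\big).
\]
Along any curve in $M$ this is a homogeneous linear ODE for $u$. The function $u=K(\log\Gamma)$ vanishes at a maximum of $\Gamma$, and $M$ is connected, so $u=0$ everywhere.
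\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_exact}]
Take $\Gamma$ from Proposition \ref{prop_killing}. By Proposition \ref{prop_inherit} we have $Z=0$ with $A_0=A$. Then $\hK$ preserves $g,\phi,\alpha,\psi,\Gamma$ and $A$, and by (\ref{defK}) it also preserves $X$, $F$ and $q$. If $K=0$ then $X^\flat=-\td\log\Gamma$, so $K\neq0$ when $\Phi$ is rotating.
\end{proof}

\section{Einstein--Gauss--Bonnet theory}\label{sec_EGB}

Consider the vacuum Lagrangian $R-2\Lambda+\lambda\mathcal G$, where $\mathcal G=R^2-4|\Ric|^2+|\Rm|^2$. In terms of generalised Kronecker deltas its field equations \cite{Lov} are $E=0$, where
\begin{equation}\label{EGB}
E^\mu_\nu=-\Lambda\delta^\mu_\nu+\tfrac14\delta^{\mu\mu_1\mu_2}_{\nu\nu_1\nu_2}R^{\nu_1\nu_2}{}_{\mu_1\mu_2}
+\tfrac{\lambda}{8}\delta^{\mu\mu_1\dots\mu_4}_{\nu\nu_1\dots\nu_4}R^{\nu_1\nu_2}{}_{\mu_1\mu_2}R^{\nu_3\nu_4}{}_{\mu_3\mu_4}.
\end{equation}
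The principal symbol is
\begin{equation}\label{WEGB}
W(t,h,h')=-\tfrac12\Big(\delta^{\mu_1\mu_2\mu_3}_{\nu_1\nu_2\nu_3}+\lambda\,\delta^{\mu_1\dots\mu_5}_{\nu_1\dots\nu_5}R^{\nu_4\nu_5}{}_{\mu_4\mu_5}\Big)t^{\nu_1}_{\mu_1}h^{\nu_2}_{\mu_2}(h')^{\nu_3}_{\mu_3}.
\end{equation}
Let ${\rm Ein}(g)$ be the Einstein tensor of $(M,g)$, and define
\[
\mathsf P=g-4\lambda\,{\rm Ein}(g),\qquad \mathsf N=g+\lambda\big(\Lie_Xg-X^\flat\otimes X^\flat\big).
\]
By (\ref{conn}) the cross-section $M$ is totally geodesic. Hence (\ref{WEGB}) gives $\Pi(s)=\frac12\tr(\mathsf Ps)$ in every dimension, where symmetric tensors are viewed as endomorphisms using $g$.

\begin{cor}
A near-horizon solution of five-dimensional Einstein--Gauss--Bonnet theory has enhanced symmetry if, at every point of $M$,
\[
\mathsf P>0,\qquad \mathsf N>0,\qquad 2\tr\big((\mathsf{PN})^2\big)<\big(\tr\mathsf{PN}\big)^2 .
\]
\end{cor}

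\begin{proof}
Condition (a) is $\mathsf P>0$. On $M$ we have
\[
R^{vi}{}_{vj}+R^{ri}{}_{rj}=\Ric(\bg)^i_j-\Ric(g)^i_j=\tfrac12\big(\Lie_Xg-X^\flat\otimes X^\flat\big)^i_j ,
\]
by the formula for the Ricci tensor of (\ref{NHG}) in \cite{KL13}. For $n=3$, (\ref{WEGB}) therefore gives $Q(s)=-\tr(\mathsf N\,{\rm adj}\,s)$, where ${\rm adj}$ is the adjugate. Put $s=\mathsf N^{1/2}y\,\mathsf N^{1/2}$ and $\pi=\mathsf N^{1/2}\mathsf P\,\mathsf N^{1/2}$. Then
\[
Q=\tfrac12\det\mathsf N\,\big(|y|^2-(\tr y)^2\big),\qquad \Pi=\tfrac12\tr(\pi y).
\]
The form $|y|^2-(\tr y)^2$ has exactly one negative direction. With respect to it, the normal to $\ker\Pi$ is $\pi-\frac12(\tr\pi)g$, whose square is $|\pi|^2-\frac12(\tr\pi)^2$. This is negative by hypothesis, so (b) holds and Theorem \ref{thm_exact} applies.
\end{proof}

Without a condition of this kind rigidity fails. The example below uses the degeneracy of (\ref{EGB}) on certain products, which was exploited by Maeda and Dadhich \cite{MD} to construct black holes.

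\begin{prop}
Let $\lambda>0$ and $\Lambda=-1/(4\lambda)$. Six-dimensional Einstein--Gauss--Bonnet theory has rotating near-horizon solutions with closed cross-section $(M,g)$ such that $\Pi(\zeta^2)\geq0$ for all $\zeta\in T^*M$, and $(M,g)$ has no non-zero Killing vector.
\end{prop}

\begin{proof}
Let $\Sigma$ be a closed surface of constant scalar curvature $R_\Sigma=2\Lambda=-1/(2\lambda)$, and let $\bg=\bg_4+g_\Sigma$ be a product metric. The mixed components of (\ref{EGB}) vanish. The components along the first factor are
\[
\big(\tfrac12R_\Sigma-\Lambda\big)\bg_4-(1+2\lambda R_\Sigma)\,{\rm Ein}(\bg_4)=0 .
\]
The components along $\Sigma$ reduce to the single equation
\begin{equation}\label{scalar}
R(\bg_4)+\lambda\,\mathcal G(\bg_4)=2\Lambda .
\end{equation}
Take $\bg_4$ of the form (\ref{NHG}) with data $(g_2,X,F)$ on $S^2$, where $g_2$ is the metric of an ellipsoid with three distinct axes and $X^\flat$ is not closed. The left side of (\ref{scalar}) is invariant under $\partial_v$ and $b$, so it can be evaluated at $r=0$. There $F$ enters the curvature only as an additive term in the sectional curvature of the $(v,r)$-plane. The left side of (\ref{scalar}) is thus $2\big(1+2\lambda R(g_2)\big)F$ plus terms independent of $F$. Since $R(g_2)>0$, the equation has a smooth solution $F$.

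A Killing vector of the compact product $M=S^2\times\Sigma$ is a sum of Killing vectors of the factors, and neither factor has a non-zero one. Finally, $\mathsf P=\big(1+2\lambda R(g_2)\big)g_\Sigma$ is positive semi-definite.
\end{proof}

\end{document}
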